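# A short proof of the Darwin approximation for the relativistic Vlasov–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Kunze proved that solutions of the relativistic Vlasov–Maxwell system with matched initial data agree pointwise with their Darwin approximation up to $O(c^{-3})$. We give a short proof. We subtract the two wave equations before solving them, so that no representation formula has to be expanded in $1/c$. The proof also makes the estimate for the electric field uniform in space, and it yields the $c$-independent time of existence as a corollary.

## 1. The result

Let $c\ge1$, and write
$$\varepsilon=1/c,\qquad \hat v=(1+\varepsilon^2|v|^2)^{-1/2}v,\qquad \beta=\varepsilon\hat v .$$
The relativistic Vlasov–Maxwell system for $f(x,v,t)$, $E(x,t)$, $B(x,t)$, with $x,v\in\mathbb R^3$, is
$$
\begin{gathered}
\partial_tf+\hat v\cdot\nabla_xf+(E+\beta\times B)\cdot\nabla_vf=0,\\
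\partial_tE=c\,\nabla\times B-4\pi j,\qquad \partial_tB=-c\,\nabla\times E,\qquad \nabla\cdot E=4\pi\rho,\qquad\nabla\cdot B=0,
\end{gathered}\tag{RVM}
$$
where $\rho=\int f\,dv$ and $j=\int\hat vf\,dv$.

Fix a nonnegative $f^\circ\in C_c^\infty(\mathbb R^6)$. The *Darwin approximation* is
$$f^D=f_0+\varepsilon^2f_2,\qquad E^D=E_0+\varepsilon^2E_2,\qquad B^D=\varepsilon B_1,$$
with the following $c$-independent coefficients. Put $\rho_i=\int f_i\,dv$, $j_0=\int vf_0\,dv$ and $Ng=|x|^{-1}*g$. The fields are
$$
\begin{gathered}
E_0=-\nabla N\rho_0,\qquad B_1=\nabla\times Nj_0,\qquad E_2=W-\nabla N\rho_2,\\
W=-\tfrac12\nabla\big(|x|*\partial_t^2\rho_0\big)-N\partial_tj_0 .
\end{gathered}\tag{1}
$$
The densities have initial values $f_0(0)=f^\circ$, $f_2(0)=0$, and solve
$$(\partial_t+v\cdot\nabla_x+E_0\cdot\nabla_v)f_0=0,\tag{VP}$$
$$(\partial_t+v\cdot\nabla_x+E_0\cdot\nabla_v)f_2=\tfrac12|v|^2v\cdot\nabla_xf_0-(E_2+v\times B_1)\cdot\nabla_vf_0 .\tag{LVP}$$
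These are the definitions of [3], written as convolutions. The matched initial data for (RVM) are
$$(f,E,B)=(f^D,E^D,B^D)\quad\text{at }t=0.\tag{IC}$$

**Theorem 1.** *For all $T,P>0$ there is $M=M(f^\circ,T,P)$ with the following property. Let $c\ge1$ and $0<\tau\le T$. Let $(f,E,B)$ be a $C^1$ solution of* (RVM), (IC) *on $[0,\tau]$ with $f=0$ for $|v|\ge P$. Then*
$$|f-f^D|+|E-E^D|+|B-B^D|\le Mc^{-3}\tag{2}$$
*for all $x,v\in\mathbb R^3$ and $t\in[0,\tau]$.*

The main theorem of Bauer and Kunze [3, Theorem 1.1] is stated on an interval $[0,T]$ on which the solutions exist for all $c\ge1$, with uniformly bounded momentum supports and fields. It asserts (2) there, except that $E-E^D$ is estimated only for $|x|\le R$, with a constant depending on $R$. Theorem 1 therefore contains it. We do not need to quote the existence of such an interval, because it follows from Theorem 1.

**Corollary 2.** *For every $T>0$ there is $M>0$ such that, for all $c\ge1$, the solution of* (RVM), (IC) *exists and satisfies* (2) *on $[0,\min\{T,c^3/M\}]$, with momentum support bounded independently of $c$. In particular,* (2) *holds on $[0,\min\{T,1/M\}]$ for all $c\ge1$, and on $[0,T]$ for all large $c$.*

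### Previous work

The Newtonian limit is due to Asano and Ukai [1], Degond [5] and Schaeffer [13]. Schaeffer obtained a $c$-independent time of existence and the pointwise rate $c^{-1}$. Pallard [11] showed that, for fixed data, the time of existence tends to infinity with $c$.

The Darwin order is due to Bauer and Kunze [3]. Bauer [2] carried their method to the next order for two species, again with field estimates that are local in $x$. Han-Kwan, Nguyen and Rousset [7] use higher-order Darwin approximations in a different setting, near homogeneous equilibria. A recent preprint [10] announces global existence for fixed $c$; we do not use it.

The only method I have found in the literature for the theorem of [3] is the original one. It derives separate light-cone representations of $E$, $B$, $E^D$ and $B^D$, each with exterior, interior and boundary parts. It expands six Glassey–Strauss kernels in $1/c$, evaluates the data terms by explicit spherical integrals, and matches the results term by term. It also uses Schaeffer's existence and convergence theorems, both adapted to (IC) by inspection of their proofs.

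### What is new

We insert $(E^D,B^D)$ into the wave equation satisfied by $(E,B)$. The residual is explicit, and its size and spatial decay alone show that it contributes $O(c^{-3})$. What remains is the field generated by $f-f^D$. For this field a crude linear bound suffices, and there are no boundary terms because $f-f^D$ vanishes initially.

This removes the kernel expansions, the representations of the Darwin fields, the matching, and both of Schaeffer's theorems. It also treats $E$ and $B$ together and gives (2) on all of space.

The linear bound, Lemma 5, uses the integration by parts of Glassey and Strauss [6]. That their kernels need not be computed is an idea from Bouchut, Golse and Pallard [4]. We prove the lemma in full.

Apart from textbook facts, we quote two results. Neither concerns the limit $c\to\infty$.

* **(A)** (Pfaffelmoser [12].) The system (VP) has a unique global $C^1$ solution, and the support of $f_0$ over any bounded time interval is bounded.
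* **(B)** (Glassey–Strauss [6]; see Theorem 1.1 of [8] and of [9] for this form.) Fix $c$. Let $0\le f(0)\in C_c^\infty$, and let $E(0),B(0)\in H^5$ satisfy the two divergence equations. Then (RVM) has a unique $C^1$ solution on a maximal interval $[0,T_{\max})$, with $T_{\max}>0$. If $T_{\max}<\infty$, the momentum support of $f$ is unbounded on this interval.

Result (A) is needed to define the approximation. Result (B) is used only for Corollary 2.

**Notation.** We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\|g(t)\|$ for the supremum norm at time $t$. Constants, including those in $O(\cdot)$, may depend on $f^\circ$, $T$ and $P$, but never on $c$ or $\tau$.

## 2. The coefficients

**Lemma 3.** *Equation* (LVP) *has a unique solution with compact support in $\mathbb R^6\times[0,T]$. Both $f_0$ and $f_2$ are smooth. For $t\in[0,T]$ and every derivative $\partial^\alpha$ in $(x,t)$,*
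$$|\partial^\alpha E_0|+|\partial^\alpha B_1|+|\partial^\alpha E_2|\le C_\alpha\langle x\rangle^{-2},\qquad|\partial_t^2B_1|\le C\langle x\rangle^{-3}.\tag{3}$$

*Proof.* The smoothness of $f_0$ is standard. If $f_0(t)$ is bounded in $C^{m,1/2}$, Schauder's estimate bounds $E_0(t)$ in $C^{m+1,1/2}$. The characteristic flow, and hence $f_0(t)$, inherits this regularity. By (A) the induction starts at $m=0$. Time derivatives are then obtained from the equation.

Let $Z(s)$ be the characteristic of (VP) with $Z(t)=(x,v)$. Then (LVP) is the linear Volterra equation $f_2=g+\mathcal Vf_2$, where
$$g(x,v,t)=\int_0^t\Big(\tfrac12|v|^2v\cdot\nabla_xf_0-(W+v\times B_1)\cdot\nabla_vf_0\Big)(Z(s),s)\,ds,$$
$$\mathcal V\varphi(x,v,t)=\int_0^t\Big(\nabla N\big(\textstyle\int\varphi\,dv\big)\cdot\nabla_vf_0\Big)(Z(s),s)\,ds .$$
Both expressions vanish unless $(x,v)\in\operatorname{supp}f_0(t)$, and $g$ is smooth. The kernel of $\nabla N$ is locally integrable, so for $\varphi$ with this support,
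$$\|\mathcal V\varphi(t)\|_{C^m}\le C_m\int_0^t\|\varphi(s)\|_{C^m}\,ds .$$
Hence $f_2=\sum_{n\ge0}\mathcal V^ng$ converges in every $C^m$, uniformly in $t$, and is the only solution. Time derivatives again come from the equation.

For (3), let $\kappa$ be smooth away from $0$ and homogeneous of degree $-d$, where $d\in\{0,1,2\}$. Let $\sigma$ be bounded and compactly supported, with vanishing moments of all orders less than $n$. Then $\kappa*\sigma$ is bounded, and Taylor expansion of $\kappa(x-y)$ in $y$ for large $|x|$ gives
$$|\kappa*\sigma|\le C\langle x\rangle^{-d-n}.$$
Now (VP) implies $\partial_t\rho_0+\nabla\cdot j_0=0$ and conservation of momentum:
$$\int\partial_tj_0\,dx=\int\rho_0E_0\,dx=\iint\frac{x-y}{|x-y|^3}\,\rho_0(x,t)\rho_0(y,t)\,dx\,dy=0 .$$
So $\partial_tj_0$ has integral zero, and $\partial_t^2\rho_0=-\nabla\cdot\partial_tj_0$ has vanishing moments of orders $0$ and $1$. Differentiation in $x$ or $t$ preserves these properties. To obtain (3), take $(d,n)=(2,0)$ for $E_0$, $B_1$ and $\nabla N\rho_2$, take $(0,2)$ and $(1,1)$ for the two terms of $W$, and take $(2,1)$ for $\partial_t^2B_1$. ∎

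Since $\Delta Ng=-4\pi g$, $\Delta|x|=2/|x|$ and $\partial_t\rho_0+\nabla\cdot j_0=0$, the definitions (1) give
$$\Delta E_0=4\pi\nabla\rho_0,\qquad\Delta B_1=-4\pi\nabla\times j_0,\qquad\Delta E_2=\partial_t^2E_0+4\pi(\nabla\rho_2+\partial_tj_0),\tag{4}$$
$$\nabla\times E_0=0,\qquad\nabla\times B_1=\partial_tE_0+4\pi j_0,\qquad\nabla\times E_2=-\partial_tB_1 .\tag{5}$$

## 3. Two linear estimates

Let $\Box=\varepsilon^2\partial_t^2-\Delta$, and let $K$ be the retarded integral
$$Kg(x,t)=\frac1{4\pi}\int_{|z|\le ct}g(x+z,t-\varepsilon|z|)\,\frac{dz}{|z|}.$$
Note that $|g|\le g'$ implies $|Kg|\le Kg'$.

**Lemma 4.**

* (a) *If $g=\phi(t)\langle x\rangle^{-1}$ with $\phi\ge0$, then $Kg(x,t)\le c\int_0^t\phi(s)\,ds$.*
* (b) *If $g=\langle x\rangle^{-3}$, then $Kg\le1$.*
* (c) *Let $u\in C^1$ satisfy $\Box u=g$ in distributions, with $g$ continuous. If $u(x,0)=0$ and $|\partial_tu(x,0)|\le\mu\langle x\rangle^{-1}$, then $|u-Kg|\le\varepsilon\mu$.*

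*Proof.* All three follow from Newton's formula
$$\frac1{4\pi}\int_{S^2}\frac{d\omega}{|x+\lambda\omega|}=\frac1{\max\{|x|,\lambda\}}\le\frac1\lambda .\tag{6}$$
In (a), polar coordinates in $z$ give $Kg\le\int_0^{ct}\phi(t-\varepsilon\lambda)\,d\lambda$. In (b), polar coordinates in $y=x+z$ give
$$Kg\le\frac1{4\pi}\int\frac{\langle y\rangle^{-3}}{|x-y|}\,dy\le\int_0^\infty\lambda\langle\lambda\rangle^{-3}\,d\lambda=1 .$$
In (c), Kirchhoff's formula reads
$$u(x,t)-Kg(x,t)=\frac t{4\pi}\int_{S^2}\partial_tu(x+ct\omega,0)\,d\omega .$$
It holds at this regularity: mollification in $x$ makes $u$ a $C^2$ solution, and every term converges locally uniformly. By (6), the right side has modulus at most $t\mu/(ct)=\varepsilon\mu$. ∎

Maxwell's equations imply, in distributions, $\Box E=-4\pi(\nabla\rho+\varepsilon^2\partial_tj)$ and $\Box B=4\pi\varepsilon\nabla\times j$. We write this as
$$\Box(E,B)=Sf,\qquad Sf:=4\pi\int\big(-\nabla_xf-\beta\,\varepsilon\partial_tf,\ \ \nabla_xf\times\beta\big)\,dv .\tag{7}$$
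The linear operator $KS$ loses no derivative on solutions of a transport equation.

**Lemma 5.** *Let $h,G\in C^1$ and $r\in C^0$ vanish whenever $|x|\ge L$ or $|v|\ge L$. Suppose that*
$$\partial_th+\hat v\cdot\nabla_xh+\nabla_v\cdot G+r=0,\qquad h(0)=0 .\tag{8}$$
*Then, with $C$ depending only on $L$,*
$$\|KSh(t)\|\le C\sup_{s\le t}\|h(s)\|+C\int_0^t\big(\|G(s)\|+\|r(s)\|\big)\,ds .$$

*Proof.* Fix $(x,t)$. Write $\omega=z/|z|$ and $[g](z,v)=g(x+z,v,t-\varepsilon|z|)$. The chain rule gives
$$[\nabla_xh]=\nabla_z[h]+\omega\,[\varepsilon\partial_th].$$
Substituting this in (8) gives
$$[\varepsilon\partial_th]=-\frac{\beta\cdot\nabla_z[h]+\varepsilon\big(\nabla_v\cdot[G]+[r]\big)}{1+\omega\cdot\beta}.$$
Hence each component of $KSh(x,t)$ has the form
$$\int_{|z|\le ct}\int\Big(a\cdot\nabla_z[h]+\varepsilon b\,\big(\nabla_v\cdot[G]+[r]\big)\Big)\,dv\,\frac{dz}{|z|},$$
where $b$ and the components of $a$ are fixed polynomials in $(\omega,\beta)$ divided by $1+\omega\cdot\beta$. For $|v|\le L$ and $\varepsilon\le1$ we have $|\beta|\le L/\langle L\rangle<1$ and $|\partial_{v_i}\beta|\le1$. Therefore
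$$|\nabla_z\cdot(a/|z|)|\le C|z|^{-2},\qquad|b|+|\nabla_vb|\le C .$$

Integrate by parts in $z$ and in $v$. The boundary term on $|z|=ct$ vanishes because $h(0)=0$. The boundary term on a small sphere $|z|=\eta$ is $O(\eta)$ and disappears as $\eta\to0$. The component thus equals
$$-\int_{|z|\le ct}\int\nabla_z\cdot\Big(\frac a{|z|}\Big)[h]\,dv\,dz+\varepsilon\int_{|z|\le ct}\int\big(b[r]-\nabla_vb\cdot[G]\big)\,dv\,\frac{dz}{|z|}.$$
The first term is bounded by $C\sup_{s\le t}\|h(s)\|$, since $\int_{|x+z|\le L}|z|^{-2}dz\le4\pi+\frac43\pi L^3$. By the support assumption, the second is bounded by $C\varepsilon K(\phi\langle x\rangle^{-1})$ with $\phi(s)=\|G(s)\|+\|r(s)\|$. Lemma 4(a) finishes the proof, since $\varepsilon c=1$. ∎

## 4. Proof of Theorem 1

Put
$$h=f-f^D,\qquad u=(E-E^D,\,B-B^D),\qquad F=E+\beta\times B,\qquad F^D=E^D+\beta\times B^D .$$
By (IC), $h(0)=0$ and $u(0)=0$.

The characteristics $\dot X=\hat V$, $\dot V=F$ exist on all of $[0,\tau]$, because $|\dot X|<c$ and $|\dot V|\le|E|+|B|$. The density $f$ is constant along them. Thus $\|f(t)\|=\|f^\circ\|$, and $|\dot X|\le P$ wherever $f\ne0$. So we can fix $L=L(f^\circ,T,P)$ such that $f$, $f_0$ and $f_2$ vanish whenever $|x|\ge L$ or $|v|\ge L$. For $|v|\le L$,
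$$\hat v-v=O(\varepsilon^2),\qquad\hat v-v+\tfrac12\varepsilon^2|v|^2v=O(\varepsilon^4).\tag{9}$$

**Step 1: the residual in the wave equation.** Let
$$k=\int\hat vf^D\,dv-j_0=\int\big((\hat v-v)f_0+\varepsilon^2\hat vf_2\big)\,dv .$$
This function and its first derivatives are $O(\varepsilon^2)$ and vanish for $|x|\ge L$. By (4),
$$\Box E^D=-4\pi\big(\nabla(\rho_0+\varepsilon^2\rho_2)+\varepsilon^2\partial_tj_0\big)+\varepsilon^4\partial_t^2E_2,\qquad\Box B^D=4\pi\varepsilon\nabla\times j_0+\varepsilon^3\partial_t^2B_1 .$$
Subtracting these from (7) gives $\Box u=Sh-Q$, where
$$Q=\big(\varepsilon^4\partial_t^2E_2+4\pi\varepsilon^2\partial_tk,\ \ \varepsilon^3\partial_t^2B_1-4\pi\varepsilon\nabla\times k\big).$$
By (3), $|Q|\le C\varepsilon^4\langle x\rangle^{-1}+C\varepsilon^3\langle x\rangle^{-3}$. Parts (a) and (b) of Lemma 4 give $|KQ|\le C\varepsilon^3$.

At $t=0$, Maxwell's equations, (IC) and (5) give
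$$\partial_tE=\nabla\times B_1-4\pi(j_0+k)=\partial_tE_0-4\pi k,\qquad\partial_tB=-\varepsilon\nabla\times E_2=\partial_tB^D .$$
Hence $\partial_tu=(-4\pi k-\varepsilon^2\partial_tE_2,\,0)$ at $t=0$, and this is bounded by $C\varepsilon^2\langle x\rangle^{-1}$. Lemma 4(c) now yields
$$\|u(t)\|\le\|KSh(t)\|+C\varepsilon^3 .\tag{10}$$

**Step 2: the residual in the Vlasov equation.** Let $r=(\partial_t+\hat v\cdot\nabla_x+F^D\cdot\nabla_v)f^D$. Since $F^D=E_0+\varepsilon^2(E_2+\hat v\times B_1)$, equations (VP) and (LVP) give
$$
\begin{aligned}
r={}&\big(\hat v-v+\tfrac12\varepsilon^2|v|^2v\big)\cdot\nabla_xf_0+\varepsilon^2\big((\hat v-v)\times B_1\big)\cdot\nabla_vf_0\\
&+\varepsilon^2(\hat v-v)\cdot\nabla_xf_2+\varepsilon^4(E_2+\hat v\times B_1)\cdot\nabla_vf_2 .
\end{aligned}
$$
By (9) and Lemma 3, $r=O(\varepsilon^4)$. Subtracting the equation for $f^D$ from that for $f$, we get
$$(\partial_t+\hat v\cdot\nabla_x+F\cdot\nabla_v)h=-(F-F^D)\cdot\nabla_vf^D-r .\tag{11}$$

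**Step 3: Gronwall's inequality.** The function $\delta(t)=\max_{|x|\le L}|u(x,t)|$ is continuous, and $|F-F^D|\le2\delta(t)$ for $|x|\le L$. Integrating (11) along characteristics gives
$$\|h(t)\|\le C\varepsilon^4+C\int_0^t\delta(s)\,ds .\tag{12}$$
Since $\hat v$ is a gradient in $v$, we have $\nabla_v\cdot F=\nabla_v\cdot F^D=0$. So (11) is equation (8) with
$$G=Ff-F^Df^D=(F-F^D)f+F^Dh .$$
As $f$ and $F^D$ are bounded, $\|G(t)\|\le C\delta(t)+C\|h(t)\|$. Combining (10), Lemma 5 and (12), we obtain
$$\delta(t)\le\|u(t)\|\le C\varepsilon^3+C\int_0^t\delta(s)\,ds .\tag{13}$$
Gronwall's inequality gives $\delta\le C\varepsilon^3$ on $[0,\tau]$. Substituting this in (12) and (13) gives $\|h(t)\|+\|u(t)\|\le C\varepsilon^3$, which is (2). ∎

## 5. Proof of Corollary 2

We may assume $f^\circ\not\equiv0$. The initial fields lie in $H^5$ by (3). They satisfy the divergence equations because $\nabla\cdot E_0=4\pi\rho_0$, $\nabla\cdot B_1=0$, $\rho_2(0)=0$ and
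$$\nabla\cdot W=-N\partial_t(\partial_t\rho_0+\nabla\cdot j_0)=0 .$$
So (B) provides a maximal solution for each $c$.

Let $p(t)$ be the maximum of $|V(s)|$ over $s\le t$ and over all characteristics starting in $\operatorname{supp}f^\circ$. This is a continuous function on $[0,T_{\max})$. Put
$$A=\sup_{t\le T}\big(\|E_0(t)\|+\|E_2(t)\|\big),\qquad P=p(0)+TA+2 .$$
Let $M=M(f^\circ,T,P)$ be the constant of Theorem 1, and let $T_c=\min\{T,c^3/M\}$.

Suppose that $0<\tau\le T_c$, $\tau<T_{\max}$ and $p(\tau)\le P$. Theorem 1 gives $|E|\le A+Mc^{-3}$ on $[0,\tau]$. The magnetic force is orthogonal to $V$, so
$$p(\tau)\le p(0)+\tau(A+Mc^{-3})\le P-1 .$$
By continuity, $p$ never reaches $P$ on $[0,T_c]\cap[0,T_{\max})$. Hence $T_{\max}>T_c$ by (B), and Theorem 1 applies on $[0,T_c]$. ∎

## References

1. K. Asano and S. Ukai, On the Vlasov–Poisson limit of the Vlasov–Maxwell equation, in *Patterns and Waves*, North-Holland, 1986, 369–383.
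2. S. Bauer, Post-Newtonian dynamics at order 1.5 in the Vlasov–Maxwell system, arXiv:math-ph/0602031.
3. S. Bauer and M. Kunze, The Darwin approximation of the relativistic Vlasov–Maxwell system, *Ann. Henri Poincaré* 6 (2005), 283–308; arXiv:math-ph/0401012.
4. F. Bouchut, F. Golse and C. Pallard, Classical solutions and the Glassey–Strauss theorem for the 3D Vlasov–Maxwell system, *Arch. Ration. Mech. Anal.* 170 (2003), 1–15.
5. P. Degond, Local existence of solutions of the Vlasov–Maxwell equations and convergence to the Vlasov–Poisson equations for infinite light velocity, *Math. Methods Appl. Sci.* 8 (1986), 533–558.
6. R. Glassey and W. Strauss, Singularity formation in a collisionless plasma could occur only at high velocities, *Arch. Ration. Mech. Anal.* 92 (1986), 59–90.
7. D. Han-Kwan, T. Nguyen and F. Rousset, Long time estimates for the Vlasov–Maxwell system in the non-relativistic limit, arXiv:1710.03335.
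8. M. Kunze, Yet another criterion for global existence in the 3D relativistic Vlasov–Maxwell system, arXiv:1406.1517.
9. J. Luk and R. Strain, A new continuation criterion for the relativistic Vlasov–Maxwell system, *Comm. Math. Phys.* 331 (2014), 1005–1027; arXiv:1406.0165.
10. OpenAI, Global classical solutions of the three-dimensional relativistic Vlasov–Maxwell system, preprint, September 2026, github.com/openai/math.
11. C. Pallard, *Asymptot. Anal.* 56 (2008), no. 3–4, 205–228.
12. K. Pfaffelmoser, Global classical solutions of the Vlasov–Poisson system in three dimensions for general initial data, *J. Differential Equations* 95 (1992), 281–303.
13. J. Schaeffer, The classical limit of the relativistic Vlasov–Maxwell system, *Comm. Math. Phys.* 104 (1986), 403–421.
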